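\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{Time as Temperature in Aggregation with Loops, Excluded Volume and Arbitrary Mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study analytically the correspondence between elapsed time in
irreversible aggregation and temperature in equilibrium, without
neglecting bond loops, excluded volume or the finite mobility of
clusters. For hard patchy particles reacting at a finite rate, the
relative entropy from the equilibrium state with the same extent of
reaction is bounded above and below by the lag of the conversion
curve behind a rate law fixed by equilibrium data. The whole
microscopic distribution therefore stays in equilibrium if and only
if this one curve obeys that law. For bonds of long range we prove
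that the correspondence holds, for any particle motion and across the
gel point, as long as the uniform equilibrium state is stable, and
that it fails for immobile particles when that state is unstable. For
a melt with self-complementary sites we bound the error explicitly at
finite range.
\end{abstract}

\maketitle

Epoxy resins, end-linked polymers and patchy colloids all build
networks out of units that can form only a few bonds. When the bonds
can break, the product is a \emph{physical} gel, described by
equilibrium statistical mechanics. When they cannot, it is a
\emph{chemical} gel, and its structure may record the whole history
of the reaction. It is useful to know when this history can be
replaced by one number, an effective temperature, since the methods
of liquid-state theory then become available for cured materials.

The classical answer concerns well-mixed systems without loops. The
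Flory--Stockmayer (FS) cluster size distributions of equilibrium then
also solve Smoluchowski's equations, both without
\cite{flory,stockmayer} and with \cite{vandongen} bond breaking.
Corezzi, De~Michele, Zaccarelli, Tartaglia and Sciortino
\cite{corezzi} simulated a nearly loopless mixture of patchy
ellipsoids and found that its cluster sizes and pair correlations at
time $t$ match those of equilibrium at the temperature $T$ with the
same extent of reaction $p$. Later work extended the test to Brownian
dynamics \cite{sciortino}, described a crossover to diffusion control
\cite{crossover}, and found different bonding rates in and out of
equilibrium \cite{tavares}. The theory, including its recent use for
electrolytes \cite{goodwin}, still rests on loopless rate equations.
The exact classifications of coagulation processes that remain
Gibbsian \cite{hendriks,granovsky} concern models without space. The
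entropy estimates for spatial reaction--diffusion systems in
Ref.~\cite{lim} concern freely diffusing points, with no hard cores
or bonds.

In this Letter we treat the joint distribution of all positions and
all bonds in a spatial model, and obtain three results. The first is
a necessary and sufficient condition for the correspondence between
$t$ and $T$, with error bounds, valid for any bond range and any
amount of loops. The second proves the correspondence for bonds of
long range, together with the Van Dongen--Ernst kinetics and Flory's
post-gel prescription, and locates its limit on the phase diagram.
The third gives the size of the error at finite range. Our main tool
is the relative entropy method of Yau \cite{yau}.

We consider $N$ hard particles of arbitrary shape in a periodic box
of volume $V$. Particles of type $A$ and $B$ carry $f_A$ and $f_B$
reactive sites. As in Ref.~\cite{corezzi} there are equally many
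sites of each type, $M=sV$. Let $x$ be the configuration, which may
include velocities in thermal units, and $\lambda$ its equilibrium
distribution without bonds. We also allow the \emph{lattice melt}, in
which each point of a unit cubic lattice holds one particle with all
its sites. Each pair $e$ of unlike sites has a bond factor
$w_e=w(\mathbf r_e)$, where $\mathbf r_e$ is their separation and
$w\ge0$ is even and bounded, with unit integral. A bond set $G$
consists of $m$ such pairs, no site being used twice. No restriction
is placed on loops. With $w_G=\prod_{e\in G}w_e$, the equilibrium
state of bond activity $z$ is
\begin{equation}
\pi_z(x,G)=z^m\,w_G(x)\,\lambda(x)/Z(z).
\end{equation}
For a square well of volume $v_b$ and depth $u_0$, one takes
$w=1/v_b$ inside the well and $z=v_b(e^{u_0/k_BT}-1)$. If no site can
touch two partners, the sum over $G$ then gives exactly the Boltzmann
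weight of Ref.~\cite{corezzi}. Thus $z$ serves as a temperature
scale.

The system starts from $\lambda$ with no bonds. A pair $e$ of free
sites reacts at rate $\kappa w_e$ \cite{doi}, so the total bonding
rate is $\kappa R$, with $R=\sum_{e\ \rm free}w_e$. Each bond breaks
at rate $\gamma$, and $\gamma=0$ is the chemical case. The rates may
follow any thermal history, provided they are piecewise continuous
and $\kappa$, $1/\kappa$, $\gamma$ are bounded. Between reactions the
particles follow \emph{any} stochastically continuous Markov motion
that leaves $w_G\lambda$ invariant. This includes Newtonian and
Brownian dynamics, any dependence of mobility on cluster size, and
immobile particles. We write $\mu_t$ for the distribution of $(x,G)$,
$\av{\cdot}_t$ for its averages, and $p(t)=\av{m}_t/M$.

We compare distributions through the relative entropy
$H(\mu|\omega)=\int\mu\ln(\mu/\omega)$, where $\int$ includes the sum
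over $G$. For any weight $\omega$, normalized or not, Jensen's
inequality gives
\begin{equation}
\av{F}_t\le H(\mu_t|\omega)+\ln\int\omega\,e^{F}.
\label{eq:jensen}
\end{equation}
In particular, an event of equilibrium probability $e^{-CM}$ has
probability at most $[H(\mu_t|\pi_z)+\ln2]/CM$ at time $t$. When
$H/M\to0$, every observable that is exponentially concentrated in
equilibrium takes its equilibrium value.

All three results start from one identity. Let
$\omega_t=z(t)^m w_G\lambda/Y(t)$, for any $z(t)$ and $Y(t)$ with
$z(0)=0$ and $Y(0)=1$, and write the master equation as
$\partial_t\mu_t=\mathcal L\mu_t$. The motion leaves $\omega_t$
unchanged. Reactions feed a state at rate $(\kappa m/z+\gamma
zR)\omega_t$ and deplete it at rate $(\kappa R+\gamma m)\omega_t$.
Hence
\begin{equation}
(\mathcal L-\partial_t)\,\omega_t=U\omega_t,\qquad
U=(\kappa-\gamma z)\Big(\frac mz-R\Big)-m\frac{\dot z}{z}+\frac{\dot Y}{Y}.
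\label{eq:U}
\end{equation}
For bounded $U$ this has two consequences. First, if $U\le u(t)$ in
every state, then $e^{\int u}\omega_t-\mu_t$ starts from zero and
solves the master equation with a nonnegative source. Therefore
\begin{equation}
\mu_t\le \exp\Big(\int_0^t u\,dt'\Big)\,\omega_t .
\label{eq:dom}
\end{equation}
Second,
\begin{equation}
H(\mu_t|\omega_t)\le\int_0^t\av{U}_{t'}\,dt'.
\label{eq:yau}
\end{equation}
To see this, put $g=\mu_t/\omega_t$. The motion cannot increase $H$,
because it is a Markov evolution that preserves $\omega_t$. Since
$\ln y\le y-1$, the reactions $\sigma\to\sigma'$, of rate
$r_{\sigma\sigma'}$, contribute to $dH/dt$ the amount
\[
\int\sum_{\sigma'}\mu_t(\sigma)r_{\sigma\sigma'}\ln\frac{g(\sigma')}{g(\sigma)}
\le\int\sum_{\sigma'}\omega_t(\sigma)r_{\sigma\sigma'}[g(\sigma')-g(\sigma)]
=\int g\,\mathcal L\omega_t .
\]
The change of $\omega_t$ contributes $-\int g\,\partial_t\omega_t$.
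So $dH/dt\le\av U_t$, and Eq.~(\ref{eq:dom}) shows that there is no
initial term. No smoothness of the motion is needed. One can
alternate motion and reaction steps and pass to the limit by
Trotter's formula, since $U$ is bounded and $H$ is lower
semicontinuous.

We first match time to temperature as in Ref.~\cite{corezzi}. The
equilibrium extent of reaction $p_{eq}(z)$ increases strictly from
zero to the largest attainable $m/M$, so $p_{eq}(z)=p(t)$ defines
$z(t)$. This choice minimizes $H(\mu_t|\pi_z)$ over $z$, and we call
the minimum $Mh(t)$. Summing over the bond that is singled out shows
that, for any function $\varphi$, equilibrium averages obey
\begin{equation}
\av{m\,\varphi(G)}_{eq}=\Big\langle z\sum_{e\ \rm free}w_e\,\varphi(G+e)\Big\rangle_{eq}.
\label{eq:balance}
\end{equation}
Thus $\av R_{eq}=Mp/z$, and a system in the state $\pi_z$ would
convert at the rate $\dot p_{eq}\equiv\kappa p/z-\gamma p$. We define
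the \emph{lag} as $J=\dot p_{eq}-\dot p$. It is known once the rate
constants and the two curves $p(t)$ and $p_{eq}(z)$ are known. Let
$\Lambda$ be the largest possible sum of $w_e$ over the partners of
one site. For bonds of finite range, the hard cores bound $\Lambda$
independently of $N$.

\emph{Result I. For every system size, bond factor, motion and
thermal history,}
\begin{equation}
\frac12\left[\frac{zJ}{\kappa(1+2z\Lambda)}\right]^2\le h(t)\le
\int_0^t\Big(1-\frac{\gamma z}{\kappa}\Big)J\,dt' .
\label{eq:main}
\end{equation}
\emph{In particular, $\mu_{t'}$ is an equilibrium state for all
$t'\le t$ if and only if $J$ vanishes for all $t'\le t$.}

For the upper bound take $Y=Z(z)$. Then $\dot Y/Y=Mp\,\dot z/z$, and
the last two terms of $U$ cancel on average. The exact rate equation
$M\dot p=\kappa\av R_t-\gamma Mp$ eliminates $R$ and leaves
$\av U_t=M(1-\gamma z/\kappa)J$, so Eq.~(\ref{eq:yau}) gives the
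claim. The factor $1/z$ is harmless at $t=0$. In a finite system both
$\av R_t$ and $M\,dp_{eq}/dz$ equal $\av R_0+O(t)$, whence $\dot
z=\kappa+O(t)$ and $U$ is bounded.

For the lower bound we use an exchangeable-pair argument of the kind
introduced by Chatterjee \cite{chatterjee}. Let $F=zR-m$. Adding a
bond lowers $F$ by an amount between $0$ and $\Delta=1+2z\Lambda$. By
Eq.~(\ref{eq:balance}),
\[
\av{Fe^{yF}}_{eq}=\Big\langle z\sum_{e\ \rm free}w_e\big[e^{yF(G)}-e^{yF(G+e)}\big]\Big\rangle_{eq}.
\]
The modulus of the right side is at most $y\Delta\av{zRe^{yF}}_{eq}$
for $y>0$. For $y<0$, using Eq.~(\ref{eq:balance}) again, it is at
most $|y|\Delta\av{me^{yF}}_{eq}$. Since $zR$ and $m$ are both at
most $\Delta M$, integration in $y$ gives
$\ln\av{e^{yF}}_{eq}\le My^2\Delta^2/2$. Applying
Eq.~(\ref{eq:jensen}) to $yF$ and optimizing $y$ yields
$h\ge\av F_t^2/(2M^2\Delta^2)$. The rate equation gives $\av
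F_t=-MzJ/\kappa$, which completes the proof.

For a chemical gel the upper bound becomes
\begin{equation}
0\le h\le\int_0^{p}\Big(\frac{\dot p_{eq}}{\dot p}-1\Big)dp' .
\label{eq:chem}
\end{equation}
If $\dot p_{eq}$ never exceeds the actual rate by more than one
percent, the system is within $0.01$ of equilibrium in relative
entropy per formed bond, however many loops it contains. Where
$\kappa$ is constant and $p_{eq}$ follows a mass-action law, $\dot
p_{eq}/\dot p$ is the ratio of the initial to the current
second-order rate constant. Equation~(\ref{eq:chem}) is also a speed
limit: in this integrated sense, irreversible aggregation cannot
outrun the quasi-equilibrium rate law.

We next identify systems in which $h$ does vanish. Let $P(t)=1-Q(t)$
solve the Van Dongen--Ernst equation, and let $\zeta(t)$ be the
activity assigned to it by mass action:
\begin{equation}
\dot P=\kappa sQ^2-\gamma P,\qquad P(0)=0,\qquad \zeta=\frac{P}{sQ^2}.
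\label{eq:vde}
\end{equation}
For irreversible bonding at constant $\kappa$ this gives
$\zeta=\kappa t(1+\kappa st)$. From now on $\omega_t$ is built with
$z=\zeta$ and with Wertheim's partition function
$Y=Q^{-2M}e^{-MP}$ \cite{wertheim}. Since $\dot
P=(\kappa-\gamma\zeta)sQ^2$ and
$\dot\zeta=(\kappa-\gamma\zeta)(1+2sQ\zeta)$, Eq.~(\ref{eq:U})
becomes
\begin{equation}
U=-(\kappa-\gamma\zeta)\,\big[R-2sQ(M-m)+MsQ^2\big].
\label{eq:UW}
\end{equation}
We take bonds of range $\ell$, $w(\mathbf r)=\ell^{-3}w_1(\mathbf
r/\ell)$, with $w_1$ Riemann integrable and of compact support. A
square well is allowed. Following Lebowitz and Penrose \cite{lp}, we
let $V\to\infty$ and then $\ell\to\infty$, at fixed particle
densities $\rho=(\rho_A,\rho_B)$.

The condition we need involves only equilibrium thermodynamics. Let
$f_0(c)$ be the convex free energy density of the unbonded fluid at
densities $c=(c_A,c_B)$, in units of $k_BT$. We take $\rho$ in the
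(relative) interior of its domain, and call $I(c)\ge0$ the height of
$f_0$ above a tangent plane at $\rho$. For a periodic profile
$c(\mathbf r)$ put $a=f_Ac_A$ and $b=f_Bc_B$, and let a bar denote the
spatial average. Wertheim's bonding free energy at activity $\zeta$,
in the variational form of Ref.~\cite{michelsen}, is
$B[c]=\sup_XB[c,X]$, where $X_A(\mathbf r),X_B(\mathbf r)>0$ and
\begin{equation}
B[c,X]=\ov{a(\ln X_A-X_A+1)}+\ov{b(\ln X_B-X_B+1)}-\zeta\,\ov{aX_A\;w*(bX_B)} .
\label{eq:B}
\end{equation}
At fixed $X_B$ the best $X_A$ is $1/[1+\zeta w*(bX_B)]$, and vice
versa. For bounded profiles we may therefore restrict $X$ to an
interval $[X_{\min},1]$ with $X_{\min}>0$, so $B[c]$ is Lipschitz in
the distance $\ov{|c-c'|}$. The functional is concave in $\ln X$, and
for $c=\rho$ it is stationary at $X=Q$. Hence $Y=e^{-VB[\rho]}$. We
define
\[
E[c]=B[c]-B[\rho]-\ov{(a+b-2s)}\,\ln Q,\qquad D_c=\ov{|c-\rho|^2},
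\]
and call the uniform state \emph{stable} at $\zeta$ if, for some
$\theta>0$ and all periodic profiles,
\begin{equation}
\ov{I(c)}+E[c]\ge\theta D_c .
\label{eq:stable}
\end{equation}
We call it \emph{unstable} if the left side is negative for some
profile of mean $\rho$, as happens inside a coexistence region.
Neither condition depends on $\ell$.

\emph{Result II. Suppose the uniform state is stable, with a common
$\theta$, at $\zeta(t')$ for all $t'\le t$. Then in the long-range
limit, uniformly over all motions, $H(\mu_t|\pi_\zeta)/M\to0$ and
hence $h\to0$. Moreover $m/M\to P(t)$ in probability, and for each
$k$ the number $N_k/N$ of clusters of size $k$ per particle tends in
probability to its FS value at $P(t)$, below or above the gel point.
Conversely, if the uniform state is stable at zero activity and
unstable at $\zeta(t)$, then for immobile particles
$H(\mu_t|\pi_\zeta)/M$ stays bounded away from zero.}

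To prove this, divide the box into cubic cells of side close to
$\eta\ell$ and volume $v$, and assign each particle, with its sites,
to the cell of its center. Below, $o(1)$ vanishes as $V\to\infty$,
$\ell\to\infty$, $\eta\to0$ in this order, uniformly in the
configuration, the motion and $t'\le t$. Let $c$ be the cell densities
of particles, and $\alpha,\beta$ those of free $A$ and $B$ sites. All
are bounded because of the hard cores. Let $w^+_{ij}$ and $w^-_{ij}$
be the supremum and infimum of $w$ between cells $i$ and $j$, each
enlarged by a particle diameter. Riemann integrability gives
$v\sum_jw^\pm_{ij}=1+o(1)$, and so
$R=V\,\ov{\alpha\,w*\beta}+o(V)$. Since
$\ov\alpha=\ov\beta=(M-m)/V$, the bracket in Eq.~(\ref{eq:UW}) equals
$V\,\ov{(\alpha-sQ)\,w*(\beta-sQ)}+o(V)$. Therefore
\begin{equation}
|U|\le CVD+o(V),\qquad D=D_c+\ov{(\alpha-sQ)^2}+\ov{(\beta-sQ)^2},
\label{eq:UD}
\end{equation}
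where $C$, $C_1$, $C_2$ denote positive constants.

The main step is a static estimate. Let $\omega^+\ge\omega_t$ be
obtained by replacing $w$ with $w^+$. We claim that, for some
$\theta'>0$,
\begin{equation}
\int\omega^+e^{\theta'VD}\le e^{o(V)} .
\label{eq:static}
\end{equation}
At fixed $x$, the bond sets with $n_{ij}$ bonds from $A$ sites in cell
$i$ to $B$ sites in cell $j$ have total weight
\begin{equation}
\prod_i\frac{(va_i)!\,(vb_i)!}{(v\alpha_i)!\,(v\beta_i)!}\;
\prod_{ij}\frac{(\zeta w^+_{ij})^{n_{ij}}}{n_{ij}!}.
\label{eq:count}
\end{equation}
Take $X\le1$ constant on cells, and put $a'=aX_A$, $b'=bX_B$ and
$\nu_{ij}=\zeta w^+_{ij}v^2a'_ib'_j$. The last product in
Eq.~(\ref{eq:count}) equals
\[
\prod_{ij}\frac{\nu_{ij}^{n_{ij}}}{n_{ij}!}\;
\prod_i(va'_i)^{-v(a_i-\alpha_i)}(vb'_i)^{-v(b_i-\beta_i)} .
\]
We sum over the $n_{ij}$ at fixed $\alpha,\beta$, bound each series
by $e^{\nu_{ij}}$, and apply Stirling's formula, whose error is
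$O(\ln v)$ per cell. The resulting weight $W(c,\alpha,\beta)$ obeys
\begin{equation}
V^{-1}\ln W\le-B[c,X]-\ov{d(\alpha,a')}-\ov{d(\beta,b')}+o(1),
\label{eq:W}
\end{equation}
where $d(y,y')=y\ln(y/y')-y+y'\ge(y-y')^2/[2\max(y,y')]$.

We use Eq.~(\ref{eq:W}) twice, recalling that $\ov a=\ov b=s$ in any
actual configuration. Averaging $X$ over cells does not decrease the
first two terms of Eq.~(\ref{eq:B}) and changes the third by $o(1)$.
Optimizing $X$ thus gives $V^{-1}\ln(W/Y)\le-E[c]+o(1)$. The choice
$X=Q$, for which
$B[c,Q]=B[\rho]-(P/s)\,\ov{(a-s)\,w*(b-s)}$, gives instead
$V^{-1}\ln(W/Y)\le-C_1D+C_2D_c+o(1)$. We combine the two bounds with
weights $1-\tau$ and $\tau$, where $\tau>0$ satisfies $\tau
C_2\le(1-\tau)\theta$. With $\theta'=\tau C_1$,
\begin{equation}
(W/Y)\,e^{\theta'VD}\le e^{V\Psi[c]+o(V)},\qquad
\Psi=(1-\tau)(\theta D_c-E).
\label{eq:Psi}
\end{equation}

It remains to average over $x$. Stability gives
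$\Psi[c']\le\ov{I(c')}$ for every profile $c'$. Since $\Psi$ is
Lipschitz with some constant $K$, it follows that
$\Psi[c]\le\ov{I_K(c)}$, where $I_K(c)=\min_{c'}[I(c')+K|c-c'|]$. On
the other hand, a profile $c$ has $\lambda$-probability at most
$\exp[-V\ov{I_K(c)}+o(V)]$. To see this, drop the repulsion between
different cells and bound the partition function of cell $i$ by
$\Xi(u)e^{-vu\cdot c_i}$, where $\Xi$ is its grand partition function
at reduced chemical potentials $u$. By the existence of the
thermodynamic limit \cite{ruelle}, $v^{-1}\ln\Xi\to\max_c[u\cdot
c-f_0(c)]$ uniformly on bounded sets, and the partition function of
the box is $e^{-Vf_0(\rho)+o(V)}$. Optimizing $u$ within distance $K$
of the slope of the tangent plane produces $I_K$, by convex duality.
Each triple $(c,\alpha,\beta)$ therefore contributes at most
$e^{o(V)}$. There are at most $(Cv)^{4V/v}=e^{o(V)}$ triples, and
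Eq.~(\ref{eq:static}) follows.

Now write $H_t=H(\mu_t|\omega_t)$. Equations~(\ref{eq:jensen}) and
(\ref{eq:static}) give $\theta'V\av D_t\le H_t+o(V)$. With
Eqs.~(\ref{eq:yau}) and (\ref{eq:UD}) this yields
$H_t\le(C/\theta')\int_0^tH_{t'}\,dt'+o(V)$, so $H_t\le o(V)$ by
Gronwall's lemma. Hence $\av D_t=o(1)$, which implies $m/M\to P$.
Also $H(\mu_t|\pi_\zeta)=H_t+\ln\int\omega_t\le o(V)$, as claimed.

For the clusters, note that under $\omega^+$ all bond sets with given
$x$ and $n_{ij}$ are equally likely. They can be generated from one
such set by randomly permuting the $A$ sites and the $B$ sites within
each cell. Let $\tilde N_k$ be the mean of $N_k$ over these
permutations. A transposition moves at most two bonds and changes
$N_k$ by at most 8. The bounded-differences inequality for
permutations \cite{mcdiarmid} and Eq.~(\ref{eq:static}) then give
$\int\omega^+e^{y|N_k-\tilde N_k|}\le e^{Cy^2V+o(V)}$.
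Equation~(\ref{eq:jensen}), with $y>0$ arbitrarily small, shows that
$\av{|N_k-\tilde N_k|}_t=o(V)$.

To evaluate $\tilde N_k$ for small $D$, call a cell good if the
quantity averaged in $D$ is at most $\sqrt D$ there. At most a
fraction $\sqrt D$ of the cells are bad. Since the valence is
bounded, only a fraction $O(\sqrt D)$ of the particles lie within $k$
bonds of a bad cell. Explore the cluster of a random particle,
revealing the permutations one site at a time and stopping if more
than $k$ particles are found. In good cells each new site is free
with probability $Q+O(D^{1/4})+O(1/v)$, and a bond leads back to a
visited particle with probability $O(1/v)$. As $D\to0$ in
probability, the exploration converges to the branching process with
bond probability $P$. Its probability of having $k$ particles is the
FS value of $kN_k/N$. This holds on both sides of the gel point.
Letting $k\to\infty$ afterwards, the fraction of particles in
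clusters larger than $k$ tends to the survival probability of the
process, which is Flory's gel fraction.

For the converse, immobile particles keep the distribution $\lambda$.
Relative entropy can only decrease when $G$ is summed out, so
$H(\mu_t|\pi_\zeta)\ge\ln Z-\int\lambda\ln Z_x$, where
$Z_x=\sum_G\zeta^mw_G(x)$. We have $\ln Z_x=-VB[c]+o(V)$. The upper
bound is Eq.~(\ref{eq:W}). For the lower bound, replace $w^+$ by
$w^-$, let $X$ maximize Eq.~(\ref{eq:B}) with the kernel $w^-$, and
keep the single term $n_{ij}=\lfloor\nu_{ij}\rfloor$ of
Eq.~(\ref{eq:count}). Stationarity of $X$ gives $\alpha=a'$ and
$\beta=b'$ up to rounding, so each step leading to Eq.~(\ref{eq:W})
is an equality up to $O(\ln v)$ per cell at fixed $\eta$.
Equation~(\ref{eq:static}) at zero activity shows that $D_c\to0$
under $\lambda$. Hence $\int\lambda\ln Z_x=-VB[\rho]+o(V)$.

Now let $c^*$ be a profile of mean $\rho$ with
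$\ov{I(c^*)}+E[c^*]<0$. By convexity of $I$ and continuity of $E$,
this inequality survives if we mix $c^*$ slightly with $\rho$ and
average it over cells. Its values then lie in a compact part of the
interior of the domain of $f_0$. Filling the cells independently,
with empty corridors between them in the continuum \cite{lp}, shows
that this profile, rounded to integers, has $\lambda$-probability at
least $\exp[-V\ov{I(c^*)}-o(V)]$. Thus $\ln
Z\ge-V(\ov{I(c^*)}+B[c^*])-o(V)$, and
$H(\mu_t|\pi_\zeta)/V\ge-\ov{I(c^*)}-E[c^*]-o(1)$. This proves
Result~II.

Stability can be checked directly. The trial function $X=Q$ gives
$E\ge-Pf_Af_BD_c/2s$. Any hard-particle fluid with
$I(c)\ge\theta_0|c-\rho|^2$ is therefore stable for
$P<2s\theta_0/f_Af_B$. More is true if $w$ is positive definite, as
it is when a bond joins the tips of two identical flexible arms. Its
Fourier transform then lies in $[0,1]$, so
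$\ov{a'\,w*b'}\le\ov{(a'+b')^2}/4$. Choosing $X_A=X_B$ we obtain
\[
B[c]\ge\ov{\phi(a+b)},\qquad
\phi(S)=\max_X\big[S(\ln X-X+1)-\zeta S^2X^2/4\big],
\]
with equality at $c=\rho$. At the maximum $(1-X)/X^2=\zeta S/2$, which
gives $\phi'=\ln X$ and $\phi''=-(1-X)/[(2-X)S]\ge-1/2S$. Consider the
lattice melt with the functionalities $f_A=5$, $f_B=2$ of
Ref.~\cite{corezzi}. There $S=2+3c_A\ge2$, so
$E\ge-\frac98\ov{(c_A-\rho_A)^2}$. The ideal mixing entropy gives
$I\ge2(c_A-\rho_A)^2$. Equation~(\ref{eq:stable}) thus holds with
$\theta=7/16$ at every activity. For this mixture Result~II covers
the whole reaction, including all conversions beyond the gel point
$P=1/2$.

We finally keep both the bond range and the system size finite, and
consider self-complementary sites. There are now $2M$ sites, any two
of which may bond, even on the same particle, and we put $s=2M/V$.
Equations~(\ref{eq:U})--(\ref{eq:UW}) hold unchanged. On the lattice,
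sums replace integrals in the normalization of $w$. The small
parameter is $\epsilon=w(0)/s$. It is the inverse of the number of
sites within reach of a given one, and it sets the chance that a bond
closes a short loop.

\emph{Result III. For self-complementary sites, let $w$ be positive
definite and let $\dot P\ge0$, as in irreversible aggregation or
after a quench. Then, for any hard particles and any motion,}
\begin{equation}
\mu_t\le\frac{Z(\zeta)}{Y}\,Q^{-\epsilon M}e^{\epsilon^2MP/4Q}\;\pi_\zeta
\label{eq:point}
\end{equation}
\emph{state by state. For the one-component lattice melt $Z/Y\le
Q^{-\epsilon M}$, and therefore}
\begin{equation}
h\le\frac{H(\mu_t|\pi_\zeta)}{M}\le2\epsilon\ln\frac1{1-P}+\frac{\epsilon^2P}{4(1-P)} .
\label{eq:melt}
\end{equation}

Let $n=2My$ be the number of free sites. In the Fourier expansion of
$2R+nw(0)$ every term is nonnegative, and the zero mode is $n^2/V$.
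So $R\ge Ms(y^2-\epsilon y)$ for all positions. The bracket in
Eq.~(\ref{eq:UW}) is then at least
$Ms[(y-Q)^2-\epsilon y]\ge-Ms\epsilon(Q+\epsilon/4)$, and
$U\le\epsilon M(Q+\epsilon/4)\dot P/Q^2$. Inserting this in
Eq.~(\ref{eq:dom}) gives Eq.~(\ref{eq:point}).

In the melt, the $2M\times2M$ matrix $\mathsf A_{ij}=w(\mathbf
r_i-\mathbf r_j)/s$ has unit row sums, eigenvalues in $[0,1]$ and
trace $2\epsilon M$. Let $\xi$ be a centered Gaussian vector with
covariance $s\zeta\mathsf A$. Wick's theorem gives the known
representation $Z=\av{\prod_i(1+\xi_i)}_\xi$ \cite{alberici}.
Shifting every $\xi_i$ by $P/Q$ and using $|1+u|e^{-u}\le e^{u^2/2}$,
we find
\[
\frac ZY=\Big\langle\prod_i(1+Q\xi_i)e^{-Q\xi_i}\Big\rangle_\xi
\le\det(1-P\mathsf A)^{-1/2}\le Q^{-\epsilon M}.
\]
The last step uses $1-Pu\ge Q^u$ for $0\le u\le1$. This proves
Result~III.

The order $\epsilon$ in the bound on $H/M$ cannot be lowered for all
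$w$. Take $w=1/V$, so that $\epsilon=1/2M$, and $\gamma=0$. Then $m$
is a birth process of rate $\kappa n(n-1)/2V$. By Kurtz's central
limit theorem \cite{kurtz}, $(m-MP)/\sqrt M$ becomes Gaussian, with a
variance $\Sigma$ obeying $\dot\Sigma=\kappa s(Q^2-4Q\Sigma)$. Hence
$\Sigma=Q(1-Q^3)/3$. In equilibrium, Stirling's formula gives a
Gaussian of variance $\zeta\,dP/d\zeta=PQ/(1+P)$, which is strictly
larger for $0<P<1$. Therefore $H(\mu_t|\pi_\zeta)$ stays bounded away
from zero as $M\to\infty$, and $H/M$ is at least a constant times
$\epsilon$.

These results free the correspondence between time and temperature
from the assumptions of loopless clusters and perfect mixing, and
extend it from the cluster sizes to the full microscopic
distribution. By Result~I it can be certified, or excluded, from the
rate constants, the conversion curve and the equilibrium bonding
curve, with no structural measurement. By Result~II, for long bonds
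neither gelation nor slow cluster motion can break it while the
uniform state is stable. The coexistence line, singled out in
Ref.~\cite{corezzi} as a source of arrested inhomogeneous gels,
bounds the region in which it holds for every motion.

Some cases remain outside our analysis. For short bonds, Result~I
converts a known lag into a structural bound but does not predict the
lag. Bonding that occurs instantly on contact, as in the simulations
of Ref.~\cite{corezzi}, is the singular limit $\kappa\to\infty$, in
which the bound gives no information. Result~II provides no rate of
convergence and does not treat marginally stable states.

\begin{thebibliography}{99}

\bibitem{flory} P. J. Flory, \emph{Principles of Polymer Chemistry}
(Cornell University Press, Ithaca, 1953).

\bibitem{stockmayer} W. H. Stockmayer, J. Chem. Phys. \textbf{11}, 45
(1943).

\bibitem{vandongen} P. G. J. van Dongen and M. H. Ernst, J. Stat.
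Phys. \textbf{37}, 301 (1984).

\bibitem{corezzi} S. Corezzi, C. De Michele, E. Zaccarelli,
P. Tartaglia, and F. Sciortino, J. Phys. Chem. B \textbf{113}, 1233
(2009); arXiv:0903.1228.

\bibitem{sciortino} F. Sciortino, C. De Michele, S. Corezzi,
J. Russo, E. Zaccarelli, and P. Tartaglia, Soft Matter \textbf{5},
2571 (2009).

\bibitem{crossover} S. Corezzi, D. Fioretto, C. De Michele,
E. Zaccarelli, and F. Sciortino, J. Phys. Chem. B \textbf{114}, 3769
(2010); S. Corezzi, D. Fioretto, and F. Sciortino, Soft Matter
\textbf{8}, 11207 (2012).

\bibitem{tavares} J. M. Tavares, C. S. Dias, N. A. M. Ara\'ujo, and
M. M. Telo da Gama, J. Phys. Chem. B \textbf{122}, 3514 (2018);
arXiv:1710.11242.

\bibitem{goodwin} Z. A. H. Goodwin, arXiv:2603.07203.

\bibitem{hendriks} E. M. Hendriks, J. L. Spouge, M. Eibl, and
M. Schreckenberg, Z. Phys. B \textbf{58}, 219 (1985); B. L. Granovsky
and M. M. Erlihson, arXiv:0711.0503.

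\bibitem{granovsky} B. L. Granovsky and A. V. Kryvoshaev,
arXiv:1008.1027.

\bibitem{lim} T. S. Lim, Y. Lu, and J. Nolen, SIAM J. Math. Anal.
\textbf{52}, 2098 (2020); arXiv:1906.01051.

\bibitem{yau} H.-T. Yau, Lett. Math. Phys. \textbf{22}, 63 (1991).

\bibitem{doi} M. Doi, J. Phys. A \textbf{9}, 1479 (1976).

\bibitem{chatterjee} S. Chatterjee, Probab. Theory Relat. Fields
\textbf{138}, 305 (2007).

\bibitem{wertheim} M. S. Wertheim, J. Stat. Phys. \textbf{35}, 19
(1984); \textbf{42}, 459 (1986).

\bibitem{lp} J. L. Lebowitz and O. Penrose, J. Math. Phys.
\textbf{7}, 98 (1966); D. J. Gates and O. Penrose, Commun. Math.
Phys. \textbf{15}, 255 (1969).

\bibitem{michelsen} M. L. Michelsen and E. M. Hendriks, Fluid Phase
Equilib. \textbf{180}, 165 (2001).

\bibitem{ruelle} D. Ruelle, \emph{Statistical Mechanics: Rigorous
Results} (Benjamin, New York, 1969).

\bibitem{mcdiarmid} C. McDiarmid, in \emph{Surveys in Combinatorics
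1989} (Cambridge University Press, Cambridge, 1989), p. 148.

\bibitem{alberici} D. Alberici, P. Contucci, and E. Mingione,
J. Stat. Phys. \textbf{160}, 1721 (2015).

\bibitem{kurtz} T. G. Kurtz, J. Appl. Probab. \textbf{8}, 344 (1971).

\end{thebibliography}

\end{document}
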